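\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\tdlim}{N/L\to\rho}
\newcommand{\weakconv}{\stackrel{d}{\rightarrow}}

\begin{document}

\title[A short proof of Poisson-Dirichlet asymptotics]
{A short proof of Poisson-Dirichlet asymptotics\\ in condensing particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson-Dirichlet distribution, condensation, size-biased sampling,
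correlation functions, equivalence of ensembles}

\begin{abstract}
We give an elementary proof of the Poisson-Dirichlet limit theorem of Chleboun,
Gabriel and Grosskinsky for canonical product measures with weights of order
$\theta/(nL)$. A size-biasing identity gives a linear differential equation for
summed partition functions, and its solution determines all correlation
functions of the condensate. No split-merge dynamics is needed, and the result
extends from $\theta\in(0,1]$ to all $\theta>0$. The accompanying claim that
every accumulation point is Poisson-Dirichlet, without a second moment condition,
turns out to be false. We prove it up to an atom at the empty partition, and show
that this atom can occur.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

\subsection{Mathematical setting and motivation}

Let $\Omega_{L,N}$ be the set of $\eta\in\N_0^L$ with $\sum_x\eta_x=N$. Given
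weights $w_L(n)\ge0$, the \emph{canonical distribution} of $N$ particles on $L$
sites is
\[
\pi_{L,N}[\eta]=\frac1{Z_{L,N}}\prod_{x=1}^Lw_L(\eta_x)\,,\qquad
\eta\in\Omega_{L,N}\,.
\]
Measures of this kind are stationary for zero-range and inclusion processes.
Ranking the numbers $\eta_x/N$ and appending zeros gives a random point of
\[
\nb=\Big\{p=(p_i)_{i\ge1}:\ p_1\ge p_2\ge\dots\ge0,\
\|p\|_1=\sum_ip_i\le1\Big\}\,,
\]
whose law we call $\mu_{L,N}$. The space $\nb$ is compact in the product
topology. We write $\mu(f)$ for expectations and $\zero=(0,0,\dots)$ for the
empty partition. The Poisson-Dirichlet distribution with parameter $\theta$,
scaled to total mass $a$, is denoted by $\PD_{[0,a]}(\theta)$. In particular
$\PD_{[0,0]}(\theta)=\delta_\zero$.

A limit \emph{as $\tdlim$} is a limit along every sequence of pairs $(L,N)$ with
$L,N\to\infty$ and $N/L\to\rho$. An \emph{accumulation point} of $(\mu_{L,N})$ is
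a weak limit along one such sequence. It is understood that $\pi_{L,N}$ is
defined, i.e.\ that $Z_{L,N}>0$, for all late terms of these sequences.

For the inclusion process, Jatuviriyapornchai, Chleboun and Grosskinsky
\cite{JCG} obtained a Poisson-Dirichlet limit of $\mu_{L,N}$ from an exact formula
for $Z_{L,N}$, and Gan \cite{Gan} gave error bounds by Stein's method. Other
power-law weights, which lead to different condensates, are treated in \cite{BCGJ}
through local limit theorems.

The subject of this paper is the general theorem of Chleboun, Gabriel and
Grosskinsky \cite[Theorem 1.4]{CGG}. (We follow the numbering of the arXiv
version.) Their proof, the only one we know of, shows that $\mu_{L,N}$ is almost
reversible for a discrete split-merge chain and passes to the limit in the
generators. It then invokes the uniqueness of the invariant law of the split-merge
process \cite{DMZZ,Sch}. That theorem is difficult, and it is the source of the
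restriction $\theta\le1$ in \cite{CGG}. We show that the limit can be computed
directly.

\subsection{Main results}

Fix $\rho>0$. The hypotheses of \cite{CGG}, in the normalisation adopted there,
are the following.
\begin{itemize}
\item[(A1)] $w_L(n)\to w(n)$ for every $n\in\N_0$, and $\sum_nw(n)=1$.
\item[(A2)] $\pi_{L,N}[\eta_1=n]\to w(n)$ for every $n\in\N_0$, as $\tdlim$.
\item[(A3)] There is $\theta>0$ such that, for every $\e\in(0,1)$,
\[
\sup_{\e N\le n\le N}|nLw_L(n)-\theta|\to0\qquad\text{as }\tdlim\,.
\]
\item[(A4)] There is $\alpha\in[0,1]$ such that
$\frac{1+\theta}{\rho N}\,\pi_{L,N}(\eta_1^2)\to\alpha^2$ as $\tdlim$.
\end{itemize}
For $\theta\le1$, \cite[Theorem 1.4]{CGG} makes two assertions. The first is that
under (A1)--(A3) every accumulation point has the form $\PD_{[0,a]}(\theta)$. The
second is that under (A1)--(A4) the laws $\mu_{L,N}$ converge to
$\PD_{[0,\alpha]}(\theta)$.

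We prove the second assertion in full. The first cannot be proved as it stands,
because it is false, and we prove a corrected form. Neither proof uses (A2).

\begin{theorem}\label{thm:main}
Let $\rho>0$ and assume (A1) and (A3) for some $\theta>0$.
\begin{itemize}
\item[(i)] Every accumulation point $\mu$ of $(\mu_{L,N})$ has the form
\begin{equation}\label{eq:main}
\mu=(1-c)\,\delta_\zero+c\,\PD_{[0,a]}(\theta)
\qquad\text{with }a,c\in[0,1]\,.
\end{equation}
\item[(ii)] If $\mu\ne\delta_\zero$ in \eqref{eq:main}, then $\PD_{[0,a]}(\theta)$
is itself an accumulation point.
\item[(iii)] If (A4) holds as well, then
$\mu_{L,N}\weakconv\PD_{[0,\alpha]}(\theta)$ as $\tdlim$.
\end{itemize}
\end{theorem}

The proof also identifies the mass in \eqref{eq:main}. It is $a=(1-b)_+$, where
\begin{equation}\label{eq:b}
b=\lim\ \frac LN\sum_{n\le N}nw_L(n)-\theta\ \in[0,\infty]\,,
\end{equation}
the limit being taken along a subsequence of the sequence that defines $\mu$. The
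next result shows that the atom in \eqref{eq:main} cannot be omitted.

\begin{proposition}\label{prop:example}
For every $\theta\in(0,1)$ there are strictly positive weights that satisfy
(A1)--(A3) for all $\rho>0$, and sizes $L_k\to\infty$, such that
\[
\mu_{L_k,L_k}\weakconv\tfrac12\,\delta_\zero+\tfrac12\,\PD_{[0,1]}(\theta)\,.
\]
\end{proposition}

\begin{remark}
Part (i) of Theorem \ref{thm:main} needs the hypotheses only along the sequence
that defines $\mu$. In part (iii) it matters that (A4) is a limit as $\tdlim$.
Along the single sequence of Proposition \ref{prop:example} the expression in (A4)
converges, and the limit law is not Poisson-Dirichlet.
\end{remark}

The second result of \cite{CGG}, Theorem 1.7, is deduced there from Theorem 1.4.
It is correct as stated. We prove it for all $\theta>0$ and without the
aperiodicity condition on $w$.

\begin{theorem}\label{thm:special}
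Suppose that
\begin{itemize}
\item[(B1)] assumption (A1) holds with $w(0)>0$, and
\item[(B2)] for some $\theta>0$,
$\displaystyle\lim_{J\to\infty}\limsup_{L\to\infty}\,\sup_{n>J}|nLw_L(n)-\theta|=0$.
\end{itemize}
Then $\rho_c=\sum_nnw(n)$ is finite. As $\tdlim\ge0$, the law of $\eta_1$
converges to a probability measure with mean $\min(\rho,\rho_c)$, so there is a
condensation transition at $\rho_c$. For $\rho>0$,
\[
\mu_{L,N}\weakconv\PD_{[0,\alpha]}(\theta)\qquad\text{with }
\alpha=(1-\rho_c/\rho)_+\,.
\]
\end{theorem}

\subsection{Key steps of the proofs}

The hypotheses say nothing about $w_L(n)$ for $1\ll n\ll N$, so a single partition
function is hard to estimate. We work with its sum over all particle numbers up to
$tN$. This sum is monotone in $t$, so after normalisation it has a subsequential
limit $F(t)$. Removing finitely many sites does not change $F$, and size-biasing
shows that
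\[
(t-b)F(t)=(1+\theta)\int_0^tF(u)\,du\,.
\]
Hence $F$ is a multiple of $(t-b)_+^\theta$. The correlation functions of the
limit $\mu$ are read off from $F'$, and they are a constant multiple of those of
$\PD_{[0,a]}(\theta)$. This gives (i). Parts (ii) and (iii) follow by changing $N$
by $o(N)$.

Two ingredients are borrowed. The passage from a size-biasing identity to an
integral equation is classical for logarithmic combinatorial structures, see
Arratia, Barbour and Tavar\'e \cite{ABT} and Barbour and Nietlispach \cite{BN}.
Correlation functions were used to prove Poisson-Dirichlet limits by Arratia,
Kochman and Miller \cite{AKM}, see also \cite{AK}. The point here is that the summed
identity suffices, so that no local limit theorem is required. All occupation
numbers of order $o(N)$ enter it through the single constant $b$.

Section \ref{sec:background} records the two formulas we need. Theorem
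\ref{thm:main} is proved in Section \ref{sec:main}, which does not depend on
anything after it. Section \ref{sec:special} and Appendix \ref{sec:ensembles}
prove Theorem \ref{thm:special}. Section \ref{sec:example} proves Proposition
\ref{prop:example} and locates the gap in \cite{CGG}.

\section{Background on partitions}\label{sec:background}

\subsection{The Poisson-Dirichlet distribution}

Let $U_1,U_2,\dots$ be independent Beta$(1,\theta)$ variables. Then
$\PD_{[0,a]}(\theta)$ is the law of the decreasing rearrangement of the numbers
$aU_i\prod_{j<i}(1-U_j)$, $i\ge1$. For $k\ge1$ and a continuous function $g$ with
compact support in $(0,\infty)^k$, put
\[
\Phi_g(p)=\sum_{i_1,\dots,i_k\text{ distinct}}p_{i_1}\cdots p_{i_k}\,
g(p_{i_1},\dots,p_{i_k})\,.
\]
The only property of the Poisson-Dirichlet distribution that we use is Watterson's
formula for its correlation functions \cite{Wat}. A short derivation from
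stick-breaking is given in \cite[Theorem 2.1]{Han}. With $|x|=x_1+\dots+x_k$, it
reads
\begin{equation}\label{eq:watterson}
\PD_{[0,a]}(\theta)(\Phi_g)=\theta^k\int_{|x|<a}g(x)
\Big(1-\frac{|x|}a\Big)^{\theta-1}dx\,.
\end{equation}
Taking $k=1$ and letting $g(x)$ increase to $x$ shows that
$\|p\|_2^2=\sum_ip_i^2$ has mean $a^2/(1+\theta)$. Since $p_i\le1/i$ on $\nb$, both
$\|p\|_2^2$ and $\Phi_g$ are continuous.

\begin{lemma}\label{lem:determine}
Two finite measures on $\nb$ that give the same integral to every $\Phi_g$
coincide on $\nb\setminus\{\zero\}$.
\end{lemma}

\begin{proof}
Sorting the terms of $\Phi_g\Phi_h$ according to which indices coincide shows that
the linear span of the $\Phi_g$ is an algebra. The functions with $k=1$ already
separate points, and their only common zero is $\zero$. By the Stone-Weierstrass
theorem, the span is dense in $\{f\in C(\nb):f(\zero)=0\}$.
\end{proof}

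\subsection{Size-biased sampling}

For $\ell\le L$ define
\[
Z_{\ell,s}=\sum_{\eta\in\Omega_{\ell,s}}\prod_{x=1}^\ell w_L(\eta_x)\,,\qquad
G_\ell(y)=\sum_{0\le s\le y}Z_{\ell,s}\,.
\]
The weights are $w_L$ whatever the value of $\ell$, and both quantities vanish for
negative arguments. Writing $s=\sum_x\eta_x$ and using the symmetry between the
sites, we get
\begin{equation}\label{eq:sb}
s\,Z_{L,s}=\sum_{n\ge1}nLw_L(n)\,Z_{L-1,s-n}\,.
\end{equation}
Divided by the left-hand side, the $n$-th term is the probability under
$\pi_{L,s}$ that a uniformly chosen particle sits on a site with $n$ particles.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix a sequence $(L,N)$ with $\tdlim$ along which $\mu_{L,N}\weakconv\mu$. We pass
to subsequences without changing notation. By (A3) we can choose
$\delta=\delta_{L,N}\to0$ so slowly that $nLw_L(n)\to\theta$ uniformly in
$\delta N<n\le N$. We may assume that
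\[
b_{L,N}:=\frac LN\sum_{n\le\delta N}nw_L(n)\ \to\ b\in[0,\infty]\,.
\]
This is the constant in \eqref{eq:b}, and we set $a=(1-b)_+$.

\subsection{The limit of the summed partition functions}

For $k\ge0$ consider the nondecreasing functions
\[
F^k_{L,N}(t)=\frac{G_{L-k}(tN)}{N Z_{L,N}}\,.
\]
We repeatedly use the following consequence of monotonicity. If nondecreasing
functions $f_j$ converge to $f$ at its continuity points, then $f_j(t_j)\to f(t)$
whenever $t_j\to t$ and $f$ is continuous at $t$.

\begin{lemma}\label{lem:compact}
There are a subsequence and a nondecreasing $F:(0,1)\to[0,\infty)$ such that, for
every $k\ge0$, $F^k_{L,N}\to F$ at the continuity points of $F$.
\end{lemma}

\begin{proof}
Let $t\in(0,1)$. In \eqref{eq:sb} take $s=N$ and keep only the terms with
$n\ge(1-t)N$. By (A3), this gives $1\ge(\theta+o(1))F^1_{L,N}(t)$. Helly's
selection theorem now yields the claim for $k=1$.

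To change $k$, fix $J\in\N$ and let $W=\sum_{n\le J}w_L(n)$. For $y\le N$ we have
\begin{equation}\label{eq:sandwich}
\Big(1-\frac N{J\ell}\Big)G_\ell(y)\ \le\ W\,G_{\ell-1}(y)\ \le\ G_\ell(y+J)\,.
\end{equation}
For the right inequality, append a site with at most $J$ particles. For the left
one, note that a configuration counted by $G_\ell(y)$ has at most $N/J$ sites with
more than $J$ particles. By symmetry, the configurations with $\eta_\ell\le J$
therefore carry at least a fraction $1-N/(J\ell)$ of $G_\ell(y)$. Their total
weight is at most $WG_{\ell-1}(y)$.

Take $\ell=L-k$ and $y=tN$ in \eqref{eq:sandwich}, and divide by $NZ_{L,N}$. Let
$L\to\infty$ and then $J\to\infty$. Both $1-N/(J\ell)$ and $W$ tend to $1$, the
latter by (A1). So $F^k_{L,N}$ converges to $F$ at its continuity points if and
only if $F^{k+1}_{L,N}$ does.
\end{proof}

\begin{lemma}\label{lem:profile}
If $a=0$, then $F=0$, and we put $c=0$. If $a>0$, there is $c\ge0$ such that
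\begin{equation}\label{eq:profile}
F(t)=\frac{ca}\theta\Big(\frac{t-b}a\Big)_+^\theta\,,\qquad t\in(0,1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be a continuity point of $F$. Sum \eqref{eq:sb} over $s\le tN$ and divide
by $N^2Z_{L,N}$. The left-hand side becomes $\int_{[0,t]}u\,dF^0_{L,N}(u)$, so
integration by parts gives
\[
tF^0_{L,N}(t)-\int_0^tF^0_{L,N}(u)\,du
=\frac1N\sum_{n\ge1}nLw_L(n)\,F^1_{L,N}\Big(t-\frac nN\Big)\,.
\]
The left-hand side converges to $tF(t)-\int_0^tF$. On the right, the terms with
$n\le\delta N$ add up to a number between $b_{L,N}F^1_{L,N}(t-\delta)$ and
$b_{L,N}F^1_{L,N}(t)$. If $b=\infty$, this forces $F(t)=0$. The remaining terms
form $\theta+o(1)$ times a Riemann sum, which by monotonicity is within
$(\delta+1/N)F^1_{L,N}(t)$ of $\int_0^tF^1_{L,N}$. They therefore converge to
$\theta\int_0^tF$. For $b<\infty$ we obtain
\begin{equation}\label{eq:ode}
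(t-b)F(t)=(1+\theta)H(t)\,,\qquad\text{where }H(t)=\int_0^tF(u)\,du\,.
\end{equation}
As $F,H\ge0$, we have $F(t)=0$ for $t<b$, which settles the case $a=0$. On $(b,1)$
the monotone function $F$ agrees with the continuous function
$(1+\theta)H(t)/(t-b)$ on a dense set, and hence everywhere. So $H$ solves
$(t-b)H'=(1+\theta)H$ there, and is a multiple of $(t-b)^{1+\theta}$.
Differentiating gives \eqref{eq:profile}.
\end{proof}

\subsection{Identification and uniqueness of the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $g\ge0$ be continuous with compact support in $[\e,\infty)^k$, where
$\e\in(0,1)$. By the product form of $\pi_{L,N}$ and (A3),
\begin{align*}
\mu_{L,N}(\Phi_g)
&=\frac{L!}{(L-k)!}\sum_{n\in\N^k}g\Big(\frac nN\Big)
\bigg(\prod_{j=1}^k\frac{n_jw_L(n_j)}N\bigg)\frac{Z_{L-k,N-|n|}}{Z_{L,N}}\\
&=\big(\theta^k+o(1)\big)\sum_{0\le s\le(1-\e)N}\frac{Z_{L-k,s}}{NZ_{L,N}}
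\bigg[\frac1{N^{k-1}}\sum_{|n|=N-s}g\Big(\frac nN\Big)\bigg]\,.
\end{align*}
The square bracket is a Riemann sum. Uniformly in $s$ it equals
$\bar g(1-s/N)+o(1)$, where $\bar g$ is the continuous function
\[
\bar g(y)=\int g(x_1,\dots,x_{k-1},y-x_1-\dots-x_{k-1})\,dx_1\cdots dx_{k-1}
\]
(for $k=1$ this means $\bar g=g$). The factor in front of the bracket is the jump
of $F^k_{L,N}$ at $s/N$. By Lemmas \ref{lem:compact} and \ref{lem:profile}, the
measures $dF^k_{L,N}$ converge weakly on $[0,1-\e]$ to $F'(t)\,dt$. Hence
\[
\mu(\Phi_g)=\theta^k\int_0^1\bar g(1-t)F'(t)\,dt
=c\,\theta^k\int_{|x|<a}g(x)\Big(1-\frac{|x|}a\Big)^{\theta-1}dx\,.
\]
By \eqref{eq:watterson} and Lemma \ref{lem:determine}, $\mu$ coincides with
$c\,\PD_{[0,a]}(\theta)$ on $\nb\setminus\{\zero\}$. It follows that
$c=\mu[p\ne\zero]\le1$ and that \eqref{eq:main} holds.

\smallskip
(ii) Here $a,c>0$. For fixed $\e\in(0,\frac12)$, the average of $Z_{L,s}/Z_{L,N}$
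over $(1-2\e)N<s\le(1-\e)N$ converges to
\[
\frac{F(1-\e)-F(1-2\e)}\e\,,
\]
which tends to $F'(1-)=c$ as $\e\to0$. Let $N'$ be a value of $s$ in this range at
which $Z_{L,s}$ is smallest, and let $\e\to0$ slowly. Then $N'/N\to1$ and, along a
subsequence, $Z_{L,N'}/Z_{L,N}\to r\le c$.

Everything above applies to a further subsequence of $(L,N')$, and produces
$\tilde\mu$, $\tilde F$, $\tilde a$ and $\tilde c\le1$. By definition,
\[
F^0_{L,N}(t)=\frac{N'Z_{L,N'}}{NZ_{L,N}}\,F^0_{L,N'}\Big(\frac{tN}{N'}\Big)\,,
\]
so $F=r\tilde F$. Since $F\ne0$, we get $r>0$, $\tilde a=a$ and
$\tilde c=c/r\ge1$. Thus $\tilde c=1$ and $\tilde\mu=\PD_{[0,a]}(\theta)$.

\smallskip
(iii) We have $\mu_{L,N}(\|p\|_2^2)=L\,\pi_{L,N}(\eta_1^2)/N^2$, which tends to
$\alpha^2/(1+\theta)$ by (A4). Every accumulation point \eqref{eq:main} therefore
satisfies $ca^2=\alpha^2$. If $\alpha=0$, then $\mu=\delta_\zero$. If $\alpha>0$,
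the accumulation point found in (ii) gives $a^2=\alpha^2$ as well, so $a=\alpha$
and $c=1$. In both cases $\PD_{[0,\alpha]}(\theta)$ is the only accumulation
point, and convergence follows from the compactness of $\nb$.
\end{proof}

\section{Proof of Theorem \ref{thm:special}}\label{sec:special}

By (B2) we can fix $J$ such that, for all large $L$,
\begin{equation}\label{eq:twosided}
\theta/2\le nLw_L(n)\le2\theta\qquad\text{for all }n>J\,.
\end{equation}
In particular $w$ is supported in $\{0,\dots,J\}$, and $\rho_c<\infty$. The
statement about the bulk is proved in Appendix \ref{sec:ensembles}.

\begin{proposition}[Equivalence of ensembles]\label{prop:ensembles}
Assume (B1) and (B2). As $\tdlim\ge0$, the law of $\eta_1$ under $\pi_{L,N}$
converges to a probability measure $\nu_\rho$ with mean $\min(\rho,\rho_c)$. For
$\rho\ge\rho_c$ we have $\nu_\rho=w$.
\end{proposition}

It remains to exclude mass on intermediate scales. The comparison of partition
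functions that does this is adapted from
\cite[Proposition 4.2 and Lemma 4.3]{CGG}.

\begin{proof}[Proof of Theorem \ref{thm:special}]
Let $\rho>0$. Condition (B2) implies (A3), and it gives $b=\rho_c/\rho$ in
\eqref{eq:b}. So every accumulation point has the form \eqref{eq:main} with
$a=(1-\rho_c/\rho)_+$. We only need to show that $c=1$ when $\rho>\rho_c$, and we
work along a subsequence as in Section \ref{sec:main}.

Whenever $s/L\to\rho'>\rho_c$, \eqref{eq:sb} and Proposition \ref{prop:ensembles}
give
\begin{equation}\label{eq:excess}
\frac1{sZ_{L,s}}\sum_{n>J}nLw_L(n)Z_{L-1,s-n}
=1-\frac Ls\sum_{n\le J}n\,\pi_{L,s}[\eta_1=n]\ \to\ 1-\frac{\rho_c}{\rho'}>0\,.
\end{equation}
By \eqref{eq:twosided}, the sum on the left is within a factor $2$ of
$\theta\,G_{L-1}(s-J-1)$. Fix $\tau\in(b,1)$. Since \eqref{eq:excess} holds along
every sequence, the ratio $NZ_{L,s}/G_{L-1}(s-J-1)$ is bounded away from $0$ and
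$\infty$, uniformly in $\tau N\le s\le N$ and large $L$. As $G_{L-1}$ is
nondecreasing, there is a constant $C$ such that for large $L$
\[
w_L(0)Z_{L-1,s}\le Z_{L,s}\le CZ_{L,N}\qquad\text{for all }\tau N\le s\le N\,.
\]
Now take $s=N$ in \eqref{eq:excess}, and let $\e<1-\tau$. By the last bound and
\eqref{eq:twosided}, the terms with $J<n<\e N$ contribute at most
$2\theta C\e/w_L(0)$. The contribution of the terms with $n\ge\e N$ converges to
$\theta F(1-\e)$. Letting $\e\to0$ gives $a=\theta F(1-)=ca$, so $c=1$.
\end{proof}

\section{An example with random macroscopic mass and conclusion}
\label{sec:example}

We perturb the inclusion process at one occupation number $m=o(L)$, which
(A1) and (A3) cannot detect. The perturbation is small enough that a typical
configuration uses it either not at all or for all of its particles. The limit $w$
will be concentrated at $0$, a case that \cite{CGG} explicitly includes.

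\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $v_L(n)$ be the coefficient of $z^n$ in $(1-z)^{-\theta/L}$. These are the
weights of the inclusion process, and they satisfy
\begin{equation}\label{eq:ip}
v_L(0)=1\,,\qquad
nLv_L(n)=\theta\prod_{i=1}^{n-1}\Big(1+\frac\theta{iL}\Big)\quad(n\ge1)\,.
\end{equation}
Their partition function for $s$ particles on $L$ sites is
$h(s)=\binom{s+\theta-1}s$, and on fewer sites it is at most $h(s)$. As
$\theta<1$, the function $h$ is decreasing, and
$h(s)\sim s^{\theta-1}/\Gamma(\theta)$.

For $L=L_k:=k2^{k^2}$ let $m=L/k$, define $\gamma>0$ by
$\binom Lk\gamma^k=h(L)$, and put
\[
w_L(n)=v_L(n)+\gamma\,\one\{n=m\}\,.
\]
For all other $L$ let $w_L=v_L$. Below, $C$ denotes constants that depend only on
$\theta$. From $\binom Lk\ge(L/k)^k$ we get
\begin{equation}\label{eq:gamma}
L\gamma\le k\,h(L)^{1/k}\le Ck\,2^{-(1-\theta)k}\,.
\end{equation}

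\emph{The hypotheses.} Let $\tdlim>0$. By \eqref{eq:ip}, $nLv_L(n)\to\theta$
uniformly in $1\le n\le N$. Since $1\ll m\ll L$, both (A1) and (A3) hold, with
$w(0)=1$. Moreover $u:=\sum_{1\le n\le N}w_L(n)\to0$. The configurations with at
least $\e L$ occupied sites have total weight at most $2^Lu^{\e L}$, whereas
$Z_{L,N}\ge v_L(N)\ge\theta/(NL)$. So the fraction of occupied sites tends to $0$
in probability, and (A2) follows by symmetry.

\emph{The limit.} Take $N=L=L_k$ and expand the product
$\prod_x\big(v_L(\eta_x)+\gamma\one\{\eta_x=m\}\big)$. This writes
$Z_{L,L}\pi_{L,L}$ as a sum of measures $M_0,\dots,M_k$, where $M_j$ collects the
terms with exactly $j$ factors $\gamma$.

The measure $M_0$ is $h(L)$ times the canonical distribution of the inclusion
process. Under that distribution the ranked masses converge in law to
$\PD_{[0,1]}(\theta)$ by \cite[Theorem 1]{JCG}. This also follows from Theorem
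\ref{thm:special}, after replacing the unused weights $v_L(n)$, $n>L$, by
$\theta/(nL)$.

The measure $M_k$ has the same total mass $\binom Lk\gamma^k=h(L)$. It is carried
by configurations with $k$ sites of $m$ particles each, for which $p_1=1/k\to0$.

The remaining measures have total mass at most
\[
\sum_{0<j<k}\binom Lj\gamma^j\,h(L-jm)\le(e^{L\gamma}-1)\,h(m)
\le Ck\,(e^{L\gamma}-1)\,h(L)\,,
\]
which is $o(h(L))$ by \eqref{eq:gamma}. The proposition follows.
\end{proof}

The example also shows where the argument of \cite{CGG} fails. Lemma 3.6 there
serves to show that $\|p\|_1$ is deterministic in the limit. Its proof equates the
mean of a size-biased block conditioned to be positive, which is
$\mu(\|p\|_2^2)/\mu(\|p\|_1)$, with $\mu\big(\|p\|_2^2/\|p\|_1\big)$, where the
integrand is taken to be $0$ at $\zero$. The two agree if $\|p\|_1$ is
deterministic. In general they differ, because the conditioning reweights $\mu$ by
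$\|p\|_1$. For the limit in Proposition \ref{prop:example} they equal
$1/(1+\theta)$ and $1/(2+2\theta)$.

Theorem \ref{thm:main} shows that the consequences are limited. The macroscopic
mass of an accumulation point takes at most one value other than $0$. Under (A4),
or under (B1) and (B2), it is deterministic, and both convergence results of
\cite{CGG} hold for every $\theta>0$.

\appendix
\section{Equivalence of ensembles}\label{sec:ensembles}

We follow the usual route of showing that the conditioning event has
subexponential cost, cf.\ \cite[Appendix A]{CGG}. By \eqref{eq:twosided}, one site
can absorb any remainder larger than $J$, so Stirling's formula can replace the
local limit theorem used there.

\begin{proof}[Proof of Proposition \ref{prop:ensembles}]
If $\rho=0$, then $\pi_{L,N}[\eta_1\ne0]\le N/L\to0$. Let $\rho>0$. Choose
$\phi\in(0,1]$ such that the probability measure
$\nu_\rho(n)\propto w(n)\phi^n$ has mean $\min(\rho,\rho_c)$, with $\phi=1$ if
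$\rho\ge\rho_c$. This is possible by continuity, since $w(0)>0$.

Under a measure $P$, let $\eta_1,\dots,\eta_L$ be independent with law
$q(n)\propto w_L(n)\phi^n\one\{n\le N\}$. By \eqref{eq:twosided} we have
$\sum_{J<n\le N}w_L(n)=O(L^{-1}\log N)$, so $q(n)\to\nu_\rho(n)$ for every $n$.
The measure $\pi_{L,N}$ is $P$ conditioned on $\sum_x\eta_x=N$. We claim that
\begin{equation}\label{eq:subexp}
P\Big[\sum_x\eta_x=N\Big]\ge e^{-o(L)}\,.
\end{equation}
Put $k_n=\lfloor(1-\e)L\nu_\rho(n)\rfloor$ for $1\le n\le J$, and
$k_0=L-1-\sum_{n=1}^Jk_n$. Let $\e\to0$ so slowly that the remainder
$r=N-\sum_nnk_n$ exceeds $J$. Since $k_n/L\to\nu_\rho(n)$, Stirling's formula
shows that with probability $e^{-o(L)}$ exactly $k_n$ of the first $L-1$ sites
carry $n$ particles, for each $n\le J$. By \eqref{eq:twosided}, the last site
carries $r$ particles with probability at least a constant times $\phi^r/(NL)$.
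This is $e^{-o(L)}$, because either $\phi=1$ or $r=o(L)$. Hence
\eqref{eq:subexp} holds.

Fix $n$ and $\zeta>0$. By Hoeffding's inequality, the fraction of sites with $n$
particles differs from $q(n)$ by more than $\zeta$ with $P$-probability at most
$2e^{-2\zeta^2L}$. By \eqref{eq:subexp}, this fraction tends to $\nu_\rho(n)$ in
probability under $\pi_{L,N}$ as well. Its mean is $\pi_{L,N}[\eta_1=n]$, which
completes the proof.
\end{proof}

\end{document}
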